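\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\cU{\mathcal U}
\def\cK{\mathcal K}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\Z{\mathscr Z}
\def\acr{\alpha_{\mathrm{cr}}}
\def\zcr{z_{\mathrm{cr}}}

\begin{document}
\title[Solitary water waves via a positive operator]
{Large-amplitude solitary water waves with general vorticity via a positive operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Wang and Zhang \cite{cwz} recently constructed a global curve of solitary gravity waves, which may overhang, for analytic vorticity functions with $\gamma\le0$ and $\gamma'\le0$. We give a simpler proof of their theorem. The logarithm of the modulus of the derivative of the conformal map solves a scalar fixed point equation, whose right side gains one derivative and preserves a cone of even decreasing functions. One computation of a fixed point index then replaces the entire small-amplitude theory. No center manifold, elliptic system or nonlinear boundary estimate is needed. The argument also removes the hypothesis on conjugate flows and excludes one of the three limiting alternatives.
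\end{abstract}

\maketitle

\section{Introduction}

Positivity has been used in the study of large water waves for more than sixty years. For irrotational flow, the variables of Levi-Civita and Nekrasov turn the problem into an equation for an operator that preserves a cone. Krasovskii \cite{kra} and Keady and Norbury \cite{kn} obtained large periodic waves in this way. Amick and Toland \cite{at} reached solitary waves by passing to the limit in a family of compact problems. Benjamin, Bona and Bose \cite{bbb} later developed an index theory for solitary waves in cones of even decreasing functions.

The theory of rotational waves has followed a different route. Constantin and Strauss \cite{cs} constructed large periodic waves by applying bifurcation theory to a quasilinear elliptic problem. Small solitary waves were obtained by Hur \cite{hur} and by Groves and Wahl\'en \cite{gw}, and Wheeler \cite{w13} continued them to large amplitude. In these works the stream function serves as a coordinate, which excludes critical layers and overhanging surfaces.

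Conformal coordinates lift this restriction. Global families of periodic waves that are allowed to overhang were found by Constantin, Strauss and V\u arv\u aruc\u a \cite{csv} for constant vorticity and by Wahl\'en and Weber \cite{ww} for general vorticity; see \cite{ch,km} for recent developments. Haziot and Wheeler \cite{hw} treated solitary waves with constant vorticity, and overhanging solitary waves were shown to exist in \cite{dpmw}. Chu, Wang and Zhang \cite[Theorem 7.7]{cwz} extended the global result of \cite{hw} to analytic vorticity functions $\gamma$ with $\gamma\le0$ and $\gamma'\le0$ on the attained range, under an extra hypothesis $(H_{\mathrm{cf}})$ that conjugate flows are unidirectional. They obtain a continuous curve of symmetric monotone waves of elevation along which
\begin{equation}\label{three}
\min\bigg\{\frac1{\sup_\Gamma|\nabla\eta|},\ \inf_\Gamma|\nabla\eta|^2,\ \frac\mu F\bigg\}\to0 .
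\end{equation}
Here $\eta$ is the imaginary part of the conformal map, $\Gamma$ is the top of the conformal strip, $F$ is the Froude number and $\mu$ is a constant. Their proof, the only one we know, first establishes existence, uniqueness and nondegeneracy of small waves by a nonlocal version of the center manifold reduction in \cite{cww22}. It then uses analytic global bifurcation theory, Schauder estimates for elliptic systems, Serrin's corner lemma and Lieberman's estimates for nonlinear boundary conditions.

In this paper we prove the same theorem without any of these tools. Our unknown is the single function $\tau=\log|\nabla\eta|$ on $\Gamma$, and Bernoulli's condition becomes $\tau=\cK(\tau,\alpha)$, where $\alpha=\mu/F^2$. The operator $\cK$ gains one derivative, which settles all questions of regularity. The main observation is that the signs of $\gamma$ and $\gamma'$ make $\cK$ preserve the cone of even functions that decrease away from the crest. The zero solution has index one for small $\alpha$, while a slightly forced problem has no solution once $\alpha$ exceeds its critical value. This produces large waves directly. Theorem \ref{main} contains \cite[Theorem 7.7]{cwz}; it does not assume $(H_{\mathrm{cf}})$, and it shows that the middle term of \eqref{three} is identically one. We do not recover the intermediate results of \cite{cwz} that are absent from its main theorem, such as the asymptotics of small waves, the local analytic parameterization, and the case $\gamma\ge0$.

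Several ingredients are borrowed. The cone and the truncation at infinity are modelled on \cite{at,bbb}, and the separation argument is that of Rabinowitz \cite{rab}. Solving Bernoulli's condition for $|\nabla\eta|$ in order to gain regularity is an idea of \cite{ww}. The use of the flow force for compactness comes from \cite{cww18,hw}, and for unidirectional flows Lemma \ref{laminar} is a classical property of conjugate streams \cite{kn2}. Proposition \ref{froude} is Wheeler's integral identity \cite{w15}, applied in the tail of the wave as in \cite[Proposition 6.7]{cwz}. That analyticity turns connected sets of solutions into paths goes back to Dancer \cite{dan}; smoothness alone is not enough \cite{tol}.

Section 2 derives the scalar equation and Section 3 studies its linearization. Section 4 concerns the cone and the nodal properties. In Section 5 we prove compactness and bound the Froude number from below. Section 6 contains the index argument and the main theorem. The standard facts that we use are stated in two appendices.

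We close with some notation. Fix $\beta\in(0,1)$. We write $C_b^{k+\beta}$ for the Banach space of functions with finite $C^{k+\beta}$ norm, and $C_0^k$ for the functions that vanish at infinity together with their derivatives up to order $k$. We put
\[
\cR=\R\times(0,1),\qquad \Gamma=\R\times\{1\},\qquad B=\R\times\{0\},
\]
and denote by $\cR^+$ and $\Gamma^+$ the parts of $\cR$ and $\Gamma$ on which $x>0$. Functions on $\Gamma$ are identified with functions on $\R$. Finally, $t_+=\max(t,0)$.

\section{Governing equations and a scalar reformulation}

\subsection{Governing equations}
In a frame moving with the wave, the fluid fills a domain $\Omega$ between the bed $Y=0$ and a free surface $\mathcal S$. The velocity $(U,V)$ and the pressure $P$ satisfy
\begin{equation}\label{euler}
\begin{cases}
U_X+V_Y=0,\quad UU_X+VU_Y=-P_X,\quad UV_X+VV_Y=-P_Y-g&\text{in }\Omega,\\
(U,V)\text{ is tangent to }\partial\Omega,\qquad P=P_{\mathrm{atm}}\text{ on }\mathcal S,\\
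\mathcal S\text{ approaches }Y=d\text{ and }(U,V)\to(FU^*(Y),0)&\text{as }|X|\to\infty .
\end{cases}
\end{equation}
As in \cite{cwz}, the constants $g,d>0$ and the profile $U^*$ are fixed, with $U^*>0$ on $[0,d]$ and $U^*(d)=\sqrt{gd}$. The Froude number $F>0$ is the parameter.

We measure lengths in units of $d$, scale the mass flux to one, and take $P_{\mathrm{atm}}=0$. Gravity is then replaced by
\[
\alpha=\frac{\mu}{F^2},\qquad\text{where}\quad \mu=gd^3\Big(\int_0^dU^*\,dY\Big)^{-2}.
\]
Write $(U,V)=(\Psi_Y,-\Psi_X)$, let $\gamma$ be the dimensionless vorticity function, and put $G(p)=-\int_0^p\gamma$. If $\Delta\Psi=-\gamma(\Psi)$, then the differential equations in \eqref{euler} hold with
\begin{equation}\label{pressure}
P=\tfrac12\big(\mu-|\nabla\Psi|^2\big)-\alpha(Y-1)+G(\Psi)-G(1).
\end{equation}
The boundary conditions hold if $\Psi=0$ on the bed, while $\Psi=1$ and $|\nabla\Psi|^2+2\alpha(Y-1)=\mu$ on $\mathcal S$.

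\subsection{The laminar solution}
The stream function $\psi_0$ of the flow at infinity does not depend on $F$. It satisfies
\begin{equation}\label{triv}
\psi_0''=-\gamma(\psi_0),\quad \psi_0'>0\quad\text{on }[0,1],\qquad \psi_0(0)=0,\quad\psi_0(1)=1,\quad \psi_0'(1)^2=\mu .
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{hyp}
\gamma\text{ is real-analytic on }\R,\qquad \gamma\le0\ \text{ and }\ \gamma'\le0\ \text{ on }[0,1].
\end{equation}
Let $a(p)=\psi_0'(\psi_0^{-1}(p))$ be the speed on the streamline $p\in[0,1]$. Then $a^2-2G$ is constant, $a(1)^2=\mu$ and $\int_0^1dp/a=1$. The critical value of $\alpha$ is defined by
\[
\frac1\acr=\int_0^1\frac{dp}{a^3}=\int_0^1\frac{dy}{\psi_0'(y)^2},
\]
and a wave is called supercritical if $\alpha<\acr$.

\subsection{Conformal mapping}
Suppose that $H=\xi+i\eta$ maps $\cR$ conformally onto $\Omega$, taking $B$ to the bed and $\Gamma$ to $\mathcal S$. In terms of $\psi=\Psi\circ H$ and $w=\eta(\cdot,1)-1$, the problem reads
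\begin{equation}\label{system}
\begin{cases}
\Delta\eta=0,\quad \Delta\psi=-\gamma(\psi)|\nabla\eta|^2&\text{in }\cR,\\
\psi=1,\quad \psi_y^2=(\mu-2\alpha w)|\nabla\eta|^2&\text{on }\Gamma,\\
\eta=\psi=0&\text{on }B .
\end{cases}
\end{equation}
Following \cite{cwz}, we look for solutions that are even in $x$ and satisfy
\begin{equation}\label{class}
\eta-y,\ \psi-\psi_0\in C_b^{3+\beta}(\overline\cR)\cap C_0^2(\overline\cR),\qquad
\inf_\cR\,\big(\mu-2\alpha(\eta-1)\big)|\nabla\eta|^2>0 .
\end{equation}
Such a solution gives a solution of \eqref{euler} whenever $H$ is injective on $\overline\cR$.

\subsection{A scalar equation}
Given $f\in C_b^\beta(\R)$, we use the same letter for the bounded harmonic function in $\cR$ that equals $f$ on $\Gamma$ and has $f_y=0$ on $B$. Its harmonic conjugate is $\tilde f(x,y)=\int_0^yf_x(x,t)\,dt$. Both functions belong to $C_b^\beta(\overline\cR)$ by Lemma \ref{linear}. A prime always denotes the derivative of the boundary function. Our Banach space is
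\[
\cX=\{\tau\in C_b^\beta(\R):\ \tau\text{ is even},\ \tau(\pm\infty)=0\},\qquad
\|\tau\|=\|\tau\|_\infty+\sup_{x\ne x'}\frac{|\tau(x)-\tau(x')|}{|x-x'|^\beta}.
\]
For $\tau\in\cX$ put $\theta=\tilde\tau$, and define $H=\xi+i\eta$ by $H'=e^{\tau+i\theta}$ and $H(0)=0$. Then $\eta$ is even in $x$, $\xi$ and $\theta$ are odd, and $\eta=\theta=0$ on $B$. Moreover $|\nabla\eta|=e^\tau$, $\eta_x=e^\tau\sin\theta$, and
\begin{equation}\label{w}
w=\int_0^1e^\tau\cos\theta\,dy-1,\qquad w'=e^\tau\sin\theta\,\big|_\Gamma .
\end{equation}
The functions $\tau$, $\theta$ and $w$ tend to zero uniformly as $|x|\to\infty$.

We call $\tau\in\cX$ \emph{admissible} if the problem
\begin{equation}\label{dir}
\Delta\psi=-\gamma(\psi)e^{2\tau}\ \text{ in }\cR,\qquad\psi=0\ \text{ on }B,\qquad\psi=1\ \text{ on }\Gamma
\end{equation}
has a solution $\psi\in C_b^{2+\beta}(\overline\cR)$ such that
\begin{equation}\label{adm}
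e^{2\|\tau\|_\infty}\gamma'<1\quad\text{on the interval }J=[\inf\psi,\sup\psi].
\end{equation}
Condition \eqref{adm} holds when $\gamma'\le0$ on $J$. Its advantage over that inequality is that it is open.

\begin{lemma}\label{stream}
The admissible functions form an open subset of $\cX$ containing $0$. For admissible $\tau$, the solution $\psi$ of \eqref{dir}--\eqref{adm} is unique, is even in $x$, and depends analytically on $\tau$. It satisfies $\psi-\psi_0\in C_0^2(\overline\cR)$ and
\begin{equation}\label{signs}
\psi\le1\ \text{ and }\ \gamma(\psi)\le0\ \text{ in }\cR,\qquad \psi_y\ge1\ \text{ on }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi_1$ and $\psi_2$ take values in $J$, then \eqref{adm} gives
\begin{equation}\label{mvt}
e^{2\tau}\big(\gamma(\psi_1)-\gamma(\psi_2)\big)=c\,(\psi_1-\psi_2)\quad\text{with $c$ bounded and }c<1,
\end{equation}
so that Lemma \ref{mp} is available for differences. The intervals $J$ of two solutions both contain $[0,1]$, so their union is an interval and \eqref{mvt} applies to them. This proves uniqueness, and hence evenness. The linearization $\Delta+\gamma'(\psi)e^{2\tau}$ is invertible by Lemma \ref{linear}, so the implicit function theorem gives openness and analyticity. By \eqref{hyp}, $\tau=0$ is admissible with $\psi=\psi_0$. Any local limit of translates $\psi(\cdot+x_n,\cdot)$ with $|x_n|\to\infty$ solves \eqref{dir}--\eqref{adm} with $\tau=0$, and therefore equals $\psi_0$.

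Since $\gamma(1)\le0$, comparison with the constant $1$ gives $\psi\le1$. If $\gamma(\psi)$ were positive somewhere, then by \eqref{hyp} $\gamma$ would have a zero $p_0$ with $\inf\psi<p_0\le0$. Comparison with the constant $p_0$ would give $\psi\ge p_0$, which is false. Thus $\gamma(\psi)\le0$ and $\psi$ is subharmonic. It follows that $\psi\le y$, and so $\psi_y\ge1$ on $\Gamma$.
\end{proof}

On the open set
\[
\cU=\{(\tau,\alpha)\in\cX\times(0,\infty):\ \tau\text{ is admissible},\ 2\alpha\sup w<\mu\}
\]
we now define
\begin{equation}\label{K}
\cK(\tau,\alpha)=\log\psi_y(\cdot,1)-\tfrac12\log(\mu-2\alpha w).
\end{equation}
By \eqref{w} and Lemma \ref{stream}, $\cK$ is analytic from $\cU$ into $\cX\cap C_b^{1+\beta}(\R)$, and $\cK(0,\alpha)=0$. Bernoulli's condition in \eqref{system} is the equation
\begin{equation}\label{fp}
\tau=\cK(\tau,\alpha).
\end{equation}

If $\tau\in C_b^{k+\beta}$, then $w\in C_b^{k+1+\beta}$ and $\psi\in C_b^{k+2+\beta}$ by \eqref{w} and Lemma \ref{linear}, so $\cK(\tau,\alpha)\in C_b^{k+1+\beta}$. By induction, solutions of \eqref{fp} belong to every $C_b^{k+\beta}$, with locally uniform bounds. By interpolation, convergence of solutions in $\cU$ implies convergence of $\tau$, $\eta$ and $\psi$ in all these spaces. Since $\eta-1\le\sup w$ by the maximum principle, every solution of \eqref{fp} gives an even solution of \eqref{system}--\eqref{class}.

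\section{Linearization and the Fredholm Property}

Let $(\tau,\alpha)\in\cU$ and $f\in C_b^\beta(\R)$, and let $\phi$ be the bounded solution of
\begin{equation}\label{phi}
\Delta\phi+\gamma'(\psi)e^{2\tau}\phi=-2\gamma(\psi)e^{2\tau}f\ \text{ in }\cR,\qquad\phi=0\ \text{ on }\partial\cR .
\end{equation}
Differentiating \eqref{K}, we find
\begin{equation}\label{DK}
\cK_\tau(\tau,\alpha)f=\frac{\phi_y}{\psi_y}\bigg|_\Gamma+\frac{\alpha}{\mu-2\alpha w}\int_0^1e^\tau\big(f\cos\theta-\tilde f\sin\theta\big)\,dy .
\end{equation}
We shall also need the related operator
\begin{equation}\label{A}
\cA(\tau,\alpha)f=\frac{\phi_y}{\psi_y}\bigg|_\Gamma+\frac{\alpha\,e^{\tau}|_\Gamma}{\mu-2\alpha w}\int_0^1f\,dy .
\end{equation}
At $\tau=0$ the two operators coincide, and we denote their common value by $\cL_\alpha$.

\begin{lemma}\label{positive}
If $f\ge0$, then $\phi\le0$ and $\cA(\tau,\alpha)f\ge0$. Moreover
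\[
\cL_\alpha1=\kappa(\alpha):=1-\frac{\acr-\alpha}{\mu},\qquad\text{and}\qquad\|\cL_\alpha f\|\le\kappa(\alpha)\|f\|\quad\text{for }f\in\cX .
\]
\end{lemma}

\begin{proof}
If $f\ge0$, the right side of \eqref{phi} is nonnegative by \eqref{signs}. Hence $\phi\le0$, so $\phi_y\ge0$ on $\Gamma$, and both terms in \eqref{A} are nonnegative. For $\tau=0$ and $f=1$, substitution shows that
\[
\phi=\psi_0'(y)\Big(y-\acr\int_0^y\frac{dt}{\psi_0'(t)^2}\Big).
\]
Thus $\phi_y/\psi_0'=1-\acr/\mu$ on $\Gamma$, and $\cL_\alpha1=\kappa(\alpha)$. By positivity, $\|\cL_\alpha f\|_\infty\le\kappa(\alpha)\|f\|_\infty$ for every $f\in C_b^\beta(\R)$. Since $\cL_\alpha$ commutes with translations, applying this to $f(\cdot+t)-f$ gives the same bound for the H\"older seminorm.
\end{proof}

\begin{lemma}\label{fredholm}
Let $(\tau,\alpha)\in\cU$ with $\alpha<\acr$. Then $I-\cK_\tau(\tau,\alpha)$ is Fredholm of index zero on $\cX$. Moreover, all solutions of \eqref{fp} near $(0,\alpha)$ have $\tau=0$.
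\end{lemma}

\begin{proof}
As $\kappa(\alpha)<1$, the operator $I-\cL_\alpha$ is invertible. The second assertion therefore follows from the implicit function theorem. For the first, we show that $\cK_\tau(\tau,\alpha)-\cL_\alpha$ is compact. It maps the unit ball of $\cX$ to a bounded subset of $C_b^{1+\beta}$, so it suffices to check that the images tend to zero uniformly at infinity. Let $\|f_n\|\le1$ and $x_n\to\infty$. Along a subsequence, $f_n(\cdot+x_n)$ converges locally uniformly to some $f\in C_b^\beta(\R)$. The translated coefficients in \eqref{phi}--\eqref{DK} converge locally to their values at $\tau=0$. By Lemma \ref{linear}, both $(\cK_\tau(\tau,\alpha)f_n)(x_n)$ and $(\cL_\alpha f_n)(x_n)$ tend to $(\cL_\alpha f)(0)$, so their difference tends to zero.
\end{proof}

\section{The Invariant Cone and Nodal Properties}

Consider the closed convex cone
\[
\cP=\{\tau\in\cX:\ \tau\text{ is nonincreasing on }[0,\infty)\},
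\]
whose elements are nonnegative, and the relatively closed subset
\[
\cM=\{(\tau,\alpha)\in\cU:\ \tau\in\cP,\ |\theta|\le\pi\text{ in }\cR\}
\]
of $\cU$. The next lemma is the basis of our approach.

\begin{lemma}\label{cone}
Let $(\tau,\alpha)\in\cM$. Then $\tau_x\le0$, $\theta\le0$ and $\psi_x\ge0$ in $\cR^+$. Both $w$ and $\psi_y(\cdot,1)$ are nonincreasing on $[0,\infty)$, and $\cK(\tau,\alpha)\in\cP$.
\end{lemma}

\begin{proof}
For $t>0$ write $D_tf(x,y)=f(x+t,y)-f(x-t,y)$. If $f$ is even in $x$, then $D_tf=0$ at $x=0$. We have $D_t\tau\le0$ on $\Gamma^+$, and hence in $\cR^+$ by the maximum principle. Thus $\tau_x\le0$ and $-\pi\le\theta\le0$ in $\cR^+$, and $w'\le0$ for $x>0$ by \eqref{w}. Next, \eqref{dir}, \eqref{mvt} and \eqref{signs} give
\[
\Delta D_t\psi+c\,D_t\psi=-\gamma\big(\psi(x-t,y)\big)\,D_te^{2\tau}\le0\quad\text{in }\cR^+,
\]
with $c<1$. Since $D_t\psi$ vanishes on $\partial\cR^+$, Lemma \ref{mp} yields $D_t\psi\ge0$ in $\cR^+$, and therefore $D_t\psi_y\le0$ on $\Gamma^+$. So both terms in \eqref{K} are nonincreasing on $[0,\infty)$.
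\end{proof}

The waves that we construct will belong to the set
\[
\Z=\{(\tau,\alpha)\in\cM:\ \tau=\cK(\tau,\alpha),\ \tau\ne0\}.
\]
To study them we use the velocity $(u,v)=(U,V)\circ H$, which is given by
\begin{equation}\label{uv}
u=e^{-\tau}(\psi_y\cos\theta+\psi_x\sin\theta),\qquad v=e^{-\tau}(\psi_y\sin\theta-\psi_x\cos\theta).
\end{equation}
These formulas make sense on all of $\cU$, because $H$ is always a local diffeomorphism. We also record the derivative of \eqref{fp},
\begin{equation}\label{dfp}
\tau'=\frac{\psi_{xy}}{\psi_y}+\frac{\alpha e^\tau}{\mu-2\alpha w}\sin\theta\qquad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{strict}
Let $(\tau,\alpha)\in\Z$. Then $-\pi<\theta<0$ in $\cR^+\cup\Gamma^+$, and $\|\theta\|_\infty<\pi$. For $x>0$ we have $w'<0$ and $\tau'<0$. The map $H$ is injective on $\overline\cR$.
\end{lemma}

\begin{proof}
By the strong maximum principle, $\tau_x<0$ and $\theta>-\pi$ in $\cR^+$. In particular $\theta<0$ in $\cR^+\cup\Gamma^+$. To exclude the value $-\pi$ on $\Gamma^+$ we apply Hopf's lemma to $v$, as in \cite{hw,cwz}. The equations $\Delta V+\gamma'(\Psi)V=0$, $U_X+V_Y=0$ and $U_Y-V_X=-\gamma(\Psi)$ give
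\[
\Delta v+\gamma'(\psi)e^{2\tau}v=0,\qquad u_x+v_y=-\gamma(\psi)\eta_x .
\]
On $\Gamma$ we have $(u,v)=q(\cos\theta,\sin\theta)$ with $q=(\mu-2\alpha w)^{1/2}$. So $v\le0$ on $\Gamma^+$, with strict inequality for large $x$, while $v=0$ on the rest of $\partial\cR^+$. Hence $v\le0$ in $\cR^+$. If $\theta=-\pi$ at a point of $\Gamma^+$, then $v=0$ there, and Hopf's lemma gives $v_y>0$. But at that point $\eta_x=0$, so $q'=0$, $u_x=0$ and finally $v_y=0$. This contradiction shows that $\theta>-\pi$. As $\theta\to0$ at infinity, $\|\theta\|_\infty<\pi$. Now $w'<0$ by \eqref{w}, and $\tau'<0$ by \eqref{dfp} and Lemma \ref{cone}.

We have shown that $\operatorname{Im}H'<0$ in $\cR^+\cup\Gamma^+$, while $H'>0$ on the rest of $\partial\cR^+$. The mean of $H'$ over any segment in the convex set $\overline{\cR^+}$ is therefore nonzero, so $H$ is injective on this set (the Noshiro--Warschawski argument). For $x>0$ we have $\xi(x,0)>0$ and $\xi_y=-\eta_x\ge0$, so $\xi>0$. Since $\xi$ is odd and $\eta$ is even, $H$ is injective on $\overline\cR$.
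\end{proof}

\begin{prop}[Open condition]\label{open}
If $(\tau,\alpha)\in\Z$ and $\alpha<\acr$, then every solution of \eqref{fp} close enough to $(\tau,\alpha)$ belongs to $\Z$.
\end{prop}

\begin{proof}
Let $(\tau_n,\alpha_n)\to(\tau,\alpha)$ be solutions. Then $\tau_n'\to\tau'$ uniformly, and for large $n$ we have $\tau_n\ne0$ and $|\theta_n|<\pi$. Suppose, along a subsequence, that $\tau_n\notin\cP$. Since $\tau_n'$ vanishes at $0$ and at infinity, it attains a positive maximum $m_n$ over $[0,\infty)$ at some $x_n>0$. Put
\[
f_n=(\tau_n')_+/m_n\ \text{ for }x\ge0,\qquad f_n=0\ \text{ for }x\le0 .
\]
Then $0\le f_n\le1$ and $f_n(x_n)=1$. Also $f_n\to0$ pointwise, because $\tau'<0$ for $x>0$.

Let $\phi_n\le0$ solve \eqref{phi} with the data $\tau_n$ and $f_n$. The function $\partial_x\psi_n$ solves the same problem with $\partial_x\tau_n$ in place of $f_n$, and both $\partial_x\tau_n$ and $\partial_x\psi_n$ vanish at $x=0$. The maximum principle in $\cR^+$ gives first $\partial_x\tau_n\le m_nf_n$ and then $\partial_x\psi_n\ge m_n\phi_n$. Consequently, on $\Gamma^+$,
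\[
\partial_{xy}\psi_n\le m_n\,\partial_y\phi_n,\qquad \sin\theta_n\le(\theta_n)_+\le m_n\int_0^1f_n\,dy .
\]
We insert these inequalities into \eqref{dfp} at $x_n$. Writing $\cA_n=\cA(\tau_n,\alpha_n)$ and using Lemma \ref{positive}, we obtain
\begin{equation}\label{contra}
1\le(\cA_nf_n)(x_n)\le(\cA_n1)(x_n).
\end{equation}

If $x_n\to\infty$ along a subsequence, then by translation the last term tends to $\cL_\alpha1=\kappa(\alpha)<1$, which is impossible. So $x_n$ is bounded. By the Poisson formula and dominated convergence, $f_n\to0$ locally uniformly in $\cR$. By Lemma \ref{linear}, $\phi_n$ is bounded in $C_b^{1+\beta}$. Its local limits solve the homogeneous problem and therefore vanish. Thus $(\cA_nf_n)(x_n)\to0$, which again contradicts \eqref{contra}.
\end{proof}

\section{Flow Force and Compactness}

Let $(\tau,\alpha)\in\cU$ with $\tau\in C_b^{1+\beta}$, not necessarily a solution of \eqref{fp}, and define $P$ on $\overline\cR$ by \eqref{pressure}. The horizontal momentum equation says that the form $(P+u^2)\,d\eta-uv\,d\xi$ is closed. It vanishes along $B$, and it equals $P\,dw$ along $\Gamma$ because $u\,d\eta-v\,d\xi=d\psi=0$ there. Hence the flow force
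\[
S(x)=\int_0^1\big[(P+u^2)\eta_y+uv\,\eta_x\big]\,dy
\]
satisfies
\begin{equation}\label{dS}
S'=P|_\Gamma\,w',\qquad\text{where}\quad P|_\Gamma=\tfrac12(\mu-2\alpha w)\big(1-e^{2(\cK(\tau,\alpha)-\tau)}\big).
\end{equation}
For a laminar flow $\hat\Psi(Y)$ of depth $h$ with zero surface pressure we have $P=\alpha(h-Y)$, so its flow force is
\[
\hat S=\frac{\alpha h^2}2+\int_0^h\hat\Psi'(Y)^2\,dY .
\]
In particular, $S(x)\to S_0(\alpha):=\alpha/2+\int_0^1a\,dp$ as $x\to\infty$.

We shall use twice the tangent line inequality for $t\mapsto t^{-1/2}$,
\begin{equation}\label{tangent}
\frac1b-\frac1a\ge\frac{a^2-b^2}{2a^3}\qquad\text{for }a,b>0,\ \text{with equality only if }a=b .
\end{equation}
The following lemma allows counter-currents, and this is why we do not need $(H_{\mathrm{cf}})$.

\begin{lemma}\label{laminar}
Let $\alpha>0$ and $h\ge1$. Let $\hat\Psi$ be a convex solution of $\hat\Psi''=-\gamma(\hat\Psi)$ on $[0,h]$ with $\hat\Psi(0)=0$ and $\hat\Psi(h)=1$, and put $c=\mu-\hat\Psi'(h)^2$.
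\begin{enumerate}
\item[$(i)$] If $\alpha\ge\acr$ and $c\ge2\alpha(h-1)$, then $c=0$ and $h=1$.
\item[$(ii)$] If $c=2\alpha(h-1)$ and $h>1$, then $\hat S>S_0(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity, $\hat\Psi'>0$ in the layer where $\hat\Psi>0$. Let $b(p)$ be the value of $\hat\Psi'$ where $\hat\Psi=p\in(0,1]$. Both $a^2-2G$ and $b^2-2G$ are constant, so $a^2-b^2=c$. Integrating over this layer only, we get
\[
h\ge\int_0^1\frac{dp}b,\qquad \int_0^h\hat\Psi'^2\,dY\ge\int_0^1b\,dp .
\]
By \eqref{tangent}, $h-1\ge\int_0^1(1/b-1/a)\,dp\ge c/(2\acr)$, and the last inequality is strict unless $c=0$. This proves $(i)$. In case $(ii)$ we have $c>0$ and $a-b=c/(a+b)$, so that
\[
\hat S-S_0(\alpha)\ge c\bigg(\frac{1+h}4-\int_0^1\frac{dp}{a+b}\bigg)\ge c\int_0^1\Big(\frac1{4a}+\frac1{4b}-\frac1{a+b}\Big)dp>0 .\qedhere
\]
\end{proof}

The next result covers both exact solutions and the truncated, forced problems of Section 6.

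\begin{prop}\label{compact}
Let $(\tau_n,\alpha_n)\in\cM$ and $\alpha_n\to\alpha\in(0,\infty)$. Suppose that $\tau_n$ is bounded in $C_b^{1+\beta}$, that $\psi_n$ is uniformly bounded, and that
\begin{equation}\label{trunc}
\tau_n=\chi_n\big[\cK(\tau_n,\alpha_n)+(\alpha_n-\acr)_+\big],
\end{equation}
where the functions $\chi_n:\R\to[0,1]$ tend to $1$ pointwise. Then $\alpha\le\acr$, and a subsequence of $\tau_n$ converges in $\cX$.
\end{prop}

\begin{proof}
By Lemma \ref{linear}, $\psi_n$ is bounded in $C_b^{2+\beta}$. Along a subsequence, $\tau_n\to\tau$ locally uniformly, and $\eta_n\to\eta$ and $\psi_n\to\psi$ locally in $C^2$. The limit solves \eqref{dir} with $\gamma(\psi)\le0$, and \eqref{trunc} gives
\[
e^{-2\tau}\psi_y^2=e^{-2\delta}(\mu-2\alpha w)\quad\text{on }\Gamma,\qquad\text{where }\delta=(\alpha-\acr)_+ .
\]
By Lemma \ref{cone}, $\tau\ge0$ and $\psi$ are monotone in $x>0$. So as $x\to\infty$ we have $\tau\to\log h$ for some $h\ge1$, whence $\theta\to0$ and $\eta\to hy$, and $\psi$ converges with its derivatives to a function $\hat\Psi(hy)$. This $\hat\Psi$ is a convex laminar flow as in Lemma \ref{laminar}, and
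\[
0<\hat\Psi'(h)^2=e^{-2\delta}\big(\mu-2\alpha(h-1)\big).
\]
Thus $c\ge2\alpha(h-1)$, with equality exactly when $\delta=0$.

If $\alpha\ge\acr$, then Lemma \ref{laminar}$(i)$ gives $h=1$ and $\delta=0$. If $\alpha<\acr$, then $\tau_n\le\cK(\tau_n,\alpha_n)$ for large $n$. By \eqref{dS} and Lemma \ref{cone}, the flow force $S_n$ is then nondecreasing for $x>0$, so $S_n(x)\le S_0(\alpha_n)$. Letting first $n\to\infty$ and then $x\to\infty$ gives $\hat S\le S_0(\alpha)$, and Lemma \ref{laminar}$(ii)$ forces $h=1$.

In both cases $\alpha\le\acr$ and $\tau(\infty)=0$. As the $\tau_n$ are nonnegative and monotone on $[0,\infty)$, they converge to $\tau$ uniformly, and hence in $\cX$ by interpolation.
\end{proof}

\subsection{A lower bound for the Froude number}

\begin{prop}\label{froude}
Every $(\tau,\alpha)\in\Z$ has $\alpha<\acr$.
\end{prop}

\begin{proof}
For large $x$ we have $\psi_y>0$, $\cos\theta>0$ and $u>0$. Then $v<0$ in the fluid by \eqref{uv} and Lemmas \ref{cone} and \ref{strict}. For large $X$ the surface is thus a graph $Y=1+W(X)$ with $W>0$, and we may use $X$ and $p=\Psi\in[0,1]$ as coordinates. Put $q^2=U^2+V^2$. Since $aa'=-\gamma$, the relation $V_X-U_Y=\gamma(\Psi)$ becomes, in the new coordinates,
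\[
V_X=\tfrac12\,\partial_p(q^2-a^2).
\]
Let $\Phi(p)=\int_0^pa^{-3}$ and $\Lambda(X)=\int_0^1V\Phi\,dp$. At $p=1$ we have $q^2-a^2=-2\alpha W$ and $\Phi=1/\acr$. Integrating by parts, and then using \eqref{tangent} and $q\ge U$, we obtain
\[
\Lambda'=-\frac{\alpha W}{\acr}+\int_0^1\frac{a^2-q^2}{2a^3}\,dp
\le-\frac{\alpha W}\acr+\int_0^1\Big(\frac1U-\frac1a\Big)dp=\Big(1-\frac\alpha\acr\Big)W .
\]
If $\alpha\ge\acr$, then $\Lambda$ is nonincreasing for large $X$. This is impossible, since $\Lambda$ is negative and tends to zero.
\end{proof}

\section{The Global Curve and the Main Result}

Put $\zcr=(0,\acr)$ and $\Z_0=\Z\cup\{\zcr\}$.

\begin{lemma}\label{topology}
The set $\Z_0$ is closed in $\cU$, locally compact and separable. The set $\Z$ is locally connected.
\end{lemma}

\begin{proof}
A limit in $\cU$ of points of $\Z$ lies in $\cM$, solves \eqref{fp}, and has $\alpha\le\acr$ by Proposition \ref{froude}. If it has $\tau=0$, then $\alpha=\acr$ by Lemma \ref{fredholm}. So $\Z_0$ is closed in $\cU$. Near any point of $\cU$, the operator $\cK$ is bounded in $C_b^{1+\beta}$ and $\psi$ is uniformly bounded. Local compactness therefore follows from Proposition \ref{compact} with $\chi_n=1$. The set $\Z_0$ is separable because it lies in the separable space $C_0^1(\R)\times\R$, whose norm is stronger than that of $\cX\times\R$. Finally, by Propositions \ref{froude} and \ref{open}, $\Z$ coincides near each of its points with the zero set of the analytic map $\tau-\cK(\tau,\alpha)$. This set is locally connected by Lemma \ref{fredholm} and Theorem \ref{analytic}.
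\end{proof}

The following proposition takes the place of the small-amplitude theory.

\begin{prop}\label{index}
No compact, relatively open subset of $\Z_0$ contains $\zcr$.
\end{prop}

\begin{proof}
Suppose that $E$ is such a subset. Choose $\alpha_->0$ smaller than all values of $\alpha$ on $E$, let $\alpha_+=\acr+1$, and put
\[
E'=E\cup\big(\{0\}\times[\alpha_-,\alpha_+]\big).
\]
This is a compact subset of $\cU$. It is disjoint from $\Z_0\setminus E$, which is closed in $\cU$, and on it $\|\theta\|_\infty<\pi$ by Lemma \ref{strict}. Let $\cO$ be the set of points of $\cP\times[\alpha_-,\alpha_+]$ at distance less than $r$ from $E'$, and let $\partial\cO$ be its relative boundary. Fix $\kappa'\in(\kappa(\alpha_-),1)$. If $r$ is small enough, then:
\begin{enumerate}
\item[$(a)$] $\overline\cO\subset\cM$, and on $\overline\cO$ the operator $\cK$ is bounded in $C_b^{1+\beta}$ and $\psi$ is uniformly bounded;
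\item[$(b)$] every solution of \eqref{fp} in $\overline\cO$ lies in $E'$, and hence not on $\partial\cO$;
\item[$(c)$] the slice of $\cO$ at $\alpha_-$ is $\{\tau\in\cP:\|\tau\|<r\}$, and $\|\cK(\tau,\alpha_-)\|\le\kappa'\|\tau\|$ for $\|\tau\|\le r$.
\end{enumerate}
The inequality in $(c)$ follows from $\cK(0,\alpha_-)=0$ and Lemma \ref{positive}.

Choose a smooth, compactly supported $\chi\in\cP$ with $\chi(0)=1$. Put $\chi_n(x)=\chi(x/n)$ and
\[
T_n(\tau,\alpha)=\chi_n\big[\cK(\tau,\alpha)+(\alpha-\acr)_+\big].
\]
By $(a)$ and Lemma \ref{cone}, $T_n$ maps $\overline\cO$ continuously into $\cP$. Its values have a common compact support and are bounded in $C_b^{1+\beta}$, so its image is relatively compact in $\cX$. Since $\|\chi_nf\|\le(1+Cn^{-\beta})\|f\|$, property $(c)$ shows that $\|T_n(\tau,\alpha_-)\|<r$ whenever $\|\tau\|\le r$ and $n$ is large. Theorem \ref{ls} now provides points $(\tau_n,\alpha_n)\in\overline\cO$ with $\tau_n=T_n(\tau_n,\alpha_n)$ such that
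\[
(\tau_n,\alpha_n)\in\partial\cO\qquad\text{or}\qquad\alpha_n=\alpha_+ .
\]
The bounds in $(a)$ allow us to apply Proposition \ref{compact}. So a subsequence converges in $\cX\times\R$ to a point $(\tau,\alpha)\in\overline\cO$ with $\alpha\le\acr$. The second possibility is thus excluded for large $n$ in this subsequence, and the limit lies on $\partial\cO$. It also solves \eqref{fp}, which contradicts $(b)$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Fix $g>0$, the asymptotic depth $d>0$ and a laminar flow \eqref{triv}, and assume \eqref{hyp}. There is a curve
\[
\mathscr C=\{(\eta(s),\psi(s),\alpha(s)):0<s<\infty\}
\]
of solutions of \eqref{system}--\eqref{class}, injective and continuous in $C_b^{3+\beta}(\overline\cR)^2\times\R$, with the following properties.
\begin{enumerate}
\item[$(a)$] Every point of $\mathscr C$ gives a supercritical solution of \eqref{euler} with $F(s)^2=\mu/\alpha(s)$. As $s\to0$, the curve converges to the critical laminar flow $(y,\psi_0,\acr)$.
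\item[$(b)$] All these solutions are symmetric monotone waves of elevation: $\eta$ is even in $x$, $\eta>1$ on $\Gamma$, and $\eta_x<0$ on $\Gamma^+$. Moreover, $|\nabla\eta|$ decreases strictly to $1$ along $\Gamma^+$.
\item[$(c)$] If $\gamma'\le0$ on the attained range, that is, on the set of values taken by the functions $\psi(s)$, then
\begin{equation}\label{two}
\min\bigg\{\frac1{\sup_\Gamma|\nabla\eta(s)|},\ \frac\mu{F(s)}\bigg\}\to0\qquad\text{as }s\to\infty .
\end{equation}
In particular, \eqref{three} holds.
\end{enumerate}
\end{theorem}

Every stream function takes all values in $[0,1]$. So the hypotheses $\gamma\le0$ and $\gamma'\le0$ on the attained range in \cite[Theorem 7.7]{cwz} imply both \eqref{hyp} and the hypothesis of $(c)$. This is true whether that range is taken along the curve or over all solutions.

\begin{proof}
By Lemma \ref{topology}, Proposition \ref{index} and Theorem \ref{ray}, there is an injective continuous map $s\mapsto(\tau(s),\alpha(s))$ from $[0,\infty)$ into $\Z_0$ that starts at $\zcr$ and eventually leaves every compact subset of $\Z_0$. For $s>0$ it lies in $\Z$. Let $\eta(s)$ and $\psi(s)$ be the corresponding functions. Then $(a)$ and $(b)$ follow from the remarks after \eqref{fp}, Lemma \ref{strict} and Proposition \ref{froude}.

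Suppose that the hypothesis of $(c)$ holds but \eqref{two} fails. Then there are $s_n\to\infty$ and $M>0$ such that $(\tau_n,\alpha_n)=(\tau(s_n),\alpha(s_n))$ satisfies
\[
0\le\tau_n\le M,\qquad 1/M\le\alpha_n<\acr .
\]
By \eqref{signs} and the monotonicity of $\gamma$ on the attained range, $\gamma(1)\le\gamma(\psi_n)\le0$. So $\Delta\psi_n$ is uniformly bounded, and $\psi_n$ is bounded in $C_b^{1+\beta}$ by Lemma \ref{linear}. By \eqref{w}, $w_n$ and $w_n'$ are uniformly bounded. On $\Gamma$ we have
\begin{equation}\label{lower}
\partial_y\psi_n\ge1,\qquad \mu-2\alpha_nw_n=e^{-2\tau_n}(\partial_y\psi_n)^2\ge e^{-2M}.
\end{equation}
It follows from \eqref{K} that $\tau_n=\cK(\tau_n,\alpha_n)$ is bounded in $C_b^\beta$. Then $\psi_n$ is bounded in $C_b^{2+\beta}$ and $w_n$ in $C_b^{1+\beta}$, so \eqref{K} shows that $\tau_n$ is bounded in $C_b^{1+\beta}$.

By Proposition \ref{compact}, a subsequence of $(\tau_n,\alpha_n)$ converges to some $(\tau,\alpha)\in\cX\times(0,\infty)$. A local limit $\psi\in C_b^{2+\beta}$ of the $\psi_n$ solves \eqref{dir}, and $\gamma'\le0$ on the closure of its range. So $\tau$ is admissible, and $(\tau,\alpha)\in\cU$ by \eqref{lower}. Hence $(\tau,\alpha)\in\Z_0$ by Lemma \ref{topology}. This is impossible, because the curve leaves every compact subset of $\Z_0$.
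\end{proof}

We end with two cases in which the hypothesis of $(c)$ is automatic.

\begin{example}
Assume \eqref{triv} and \eqref{hyp}. If $\gamma'\le0$ on $(-\infty,1]$, then the hypothesis of $(c)$ holds by \eqref{signs}. This covers the constant vorticities $-2<\gamma\le0$. If instead $\gamma(0)=0$, then comparison with the constant $0$, as in Lemma \ref{stream}, gives $\psi\ge0$. The attained range is then $[0,1]$. This covers the examples $\gamma(p)=\lambda p$ with $\lambda<0$ and $\gamma(p)=-p-p^3$ of \cite{cwz}.
\end{example}

\appendix

\section{Maximum Principle and Linear Estimates}

\begin{lemma}\label{mp}
Let $D$ be $\cR$ or $\cR^+$, and let $c\le1$ be bounded. If $u\in C^2(D)\cap C(\overline D)$ is bounded, $\Delta u+cu\ge0$ in $D$, and $u\le0$ on $\partial D$, then $u\le0$ in $D$.
\end{lemma}

\begin{proof}
The function $\rho=\cosh x\,\cos(2y-1)$ is positive on $\overline\cR$ and satisfies $\Delta\rho+c\rho<0$. The quotient $u/\rho$ tends to zero at infinity and cannot have a positive interior maximum.
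\end{proof}

For bounded harmonic functions the same conclusion holds in strips and half-strips of any width. By even reflection in $B$, it therefore holds with a homogeneous Neumann condition on $B$. We also use the strong maximum principle and Hopf's lemma \cite[Section 3.2]{gt}. For a nonpositive solution $u\not\equiv0$ of $\Delta u+cu=0$ in $\cR^+$, they give $u<0$ in $\cR^+$ and $u_y>0$ at every zero of $u$ on $\Gamma^+$, whatever the sign of $c$.

\begin{lemma}\label{linear}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item[$(i)$] The harmonic extension and its conjugate are bounded linear maps from $C_b^{k+\beta}(\R)$ to $C_b^{k+\beta}(\overline\cR)$.
\item[$(ii)$] If $c,f\in C_b^{k+\beta}(\overline\cR)$ and $c\le1$, then $\Delta u+cu=f$ has a unique bounded solution vanishing on $\partial\cR$. It satisfies
\[
\|u\|_{C^{1+\beta}}\le C_1\|f\|_\infty,\qquad\|u\|_{C^{k+2+\beta}}\le C_2\|f\|_{C^{k+\beta}},
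\]
where $C_1$ depends on a bound for $\|c\|_\infty$, and $C_2$ on a bound for $\|c\|_{C^{k+\beta}}$.
\end{enumerate}
In both problems, if the data are bounded in $C_b^{k+\beta}$ and converge locally uniformly, then the solutions converge locally in all lower H\"older norms.
\end{lemma}

\begin{proof}
Part $(i)$ is Privalov's theorem. For $k=0$, the Poisson formula gives $|\nabla\tilde f|=|\nabla f|\le C\|f\|_{C^\beta}(1-y)^{\beta-1}$, and we integrate this bound. For $k\ge1$ we differentiate in $x$ and use the Cauchy--Riemann equations. In $(ii)$, Lemma \ref{mp} and the barrier $\cos(2y-1)$ give $\|u\|_\infty\le C\|f\|_\infty$. The estimates then follow from the local ones in \cite[Chapter 6 and Section 8.11]{gt}, and existence from the method of continuity. The last assertion follows from the Arzel\`a--Ascoli theorem and uniqueness.
\end{proof}

\section{Three Topological Results}

The first result is the Leray--Schauder continuation principle in a cone.

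\begin{theorem}\label{ls}
Let $\cP$ be a closed convex cone in a Banach space, and let $\cO$ be a bounded, relatively open subset of $\cP\times[\alpha_-,\alpha_+]$. Let $T:\overline\cO\to\cP$ be continuous with relatively compact image. Suppose that the slice of $\cO$ at $\alpha_-$ is $\{\tau\in\cP:\|\tau\|<r\}$, where $r>0$, and that $\|T(\tau,\alpha_-)\|<r$ for all $\tau\in\cP$ with $\|\tau\|\le r$. Then the equation $\tau=T(\tau,\alpha)$ has a solution in $\overline\cO$ that lies on the relative boundary of $\cO$ or has $\alpha=\alpha_+$.
\end{theorem}

\begin{proof}
Otherwise the fixed point index of $T(\cdot,\alpha)$ on the slices of $\cO$, taken relative to $\cP$, is defined and independent of $\alpha$ \cite[Section 11]{amann}. It equals $0$ at $\alpha_+$, and it equals $1$ at $\alpha_-$ by the homotopy $tT(\cdot,\alpha_-)$, $0\le t\le1$.
\end{proof}

\begin{theorem}\label{analytic}
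Let $\mathcal F$ be a real-analytic map between open subsets of Banach spaces, whose derivative at a zero $z$ is Fredholm. Then the zero set of $\mathcal F$ is locally connected near $z$.
\end{theorem}

\begin{proof}
By the Lyapunov--Schmidt reduction \cite[Chapter 8]{bt}, the zero set is locally homeomorphic to the zero set of a real-analytic map between finite-dimensional spaces. Such sets are locally connected \cite[Corollary 2.7]{bm}.
\end{proof}

\begin{theorem}\label{ray}
Let $Z$ be a locally compact separable metric space and let $z\in Z$. Suppose that $Z\setminus\{z\}$ is locally connected and that no compact open subset of $Z$ contains $z$. Then there is an injective continuous map $[0,\infty)\to Z$ that starts at $z$ and eventually leaves every compact set.
\end{theorem}

\begin{proof}
We use three classical facts \cite[Chapters V and VIII]{nadler}. In a compact metric space, points in different components are separated by a set that is both open and closed. In a continuum (a compact connected metric space), every component of a proper closed subset meets the boundary of that subset. A continuum in which every point has arbitrarily small connected neighborhoods is arcwise connected.

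The one-point compactification $Z\cup\{\infty\}$ is metrizable. By the first fact, $z$ and $\infty$ lie in the same component $C$. The set $C\setminus\{z,\infty\}$ is a union of components of $Z\setminus\{z\}$, so it is locally connected. Let $e$ be one of the points $z,\infty$, and let $N$ be a closed ball in $C$ with center $e$ and radius $2r$ that omits the other. By the second fact, each component of $N$ that comes within distance $r$ of $e$ meets the sphere of radius $r$ about $e$. This compact sphere is covered by finitely many connected open subsets of $N$, so there are only finitely many such components. The component containing $e$ is therefore a neighborhood of $e$. By the third fact, $C$ contains an arc from $z$ to $\infty$.
\end{proof}

\end{document}
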